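# On the size of the algebra of Chern forms on $SL_n/P$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal A_d$ be the algebra generated by the Chern forms of the tautological quotient bundles, of ranks $d_1\ge d_2\ge\dots$, on a flag manifold $SL_n/P$. We prove that $\dim\mathcal A_d=e^{o(n)}\prod_i\binom n{d_i}$ whenever $n-d_1-d_2\to\infty$, and that this condition is sharp. Thus, away from Grassmannians, the Chern forms of different bundles are asymptotically independent. For bounded ranks we give explicit relations which present $\mathcal A_d$ up to a factor $1+o(1)$ in dimension, and we show that $\dim\mathcal A_d\sim\sqrt e\,n^{-2}\prod_i\binom n{d_i}$. This is an asymptotic answer to a problem of B. Shapiro and M. Shapiro.

### Version française abrégée

Soit $\mathcal A_d$ l'algèbre des formes de Chern des fibrés quotients tautologiques sur $SL_n/P$. Nous montrons que sa dimension vaut $e^{o(n)}\prod\binom n{d_i}$ dès que $n-d_1-d_2\to\infty$. Lorsque les rangs $d_i$ sont bornés, nous en donnons une présentation asymptotiquement exacte.

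## §1. Introduction

Let $0=E_0\subset\dots\subset E_r=\mathbb C^n$ be the tautological bundles on a flag manifold $SL_n/P$, and let $d_i$ be the rank of $E_i/E_{i-1}$. A Hermitian metric on $\mathbb C^n$ determines $U_n$-invariant Chern forms of these quotients. They generate an algebra $\mathcal A_d$, which maps onto $H^*(SL_n/P)$. It does not depend on the order of the $d_i$, so we assume $d_1\ge d_2\ge\dots$.

For a Grassmannian, $\mathcal A_d$ is the cohomology ring. For complete flags B. Shapiro and M. Shapiro [SS], answering a question of Arnold [Ar], proved that it is $\mathbb C[x_1,\dots,x_n]/I_n$, where $I_n$ is generated by
$$g_I=\Big(\sum_{v\in I}x_v\Big)^{|I|(n-|I|)+1},\qquad \emptyset\ne I\subset[n].$$
By [PSS] its dimension is the number of forests on $n$ labeled vertices. The case of general $P$ is Problem 1 of [SS] and is posed again in [PSS, §5]. I know of no published answer, even at the level of growth rates.

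The Chern forms of one quotient generate a copy of $H^*(Gr(d_i,n))$. This gives a first family of relations and a surjection
$$\bigotimes_iH^*(Gr(d_i,n))\longrightarrow\mathcal A_d.\tag1$$
Our main result says exactly when these relations determine the exponential size of $\mathcal A_d$.

**1.1. Theorem.** *(a) For every $\varepsilon>0$ there is $M$ such that, for all $d$ with $n-d_1-d_2\ge M$,*
$$e^{-\varepsilon n}\prod_i\binom n{d_i}\le\dim\mathcal A_d\le\prod_i\binom n{d_i}.$$
*(b) For every $M$ and $c>0$ there is $\varepsilon>0$ such that $\dim\mathcal A_d\le e^{-\varepsilon n}\prod_i\binom n{d_i}$ whenever $n$ is large, $n-d_1-d_2\le M$ and $d_2\ge cn$.*

In the remaining range, where $n-d_1-d_2$ is bounded and $d_2=o(n)$, both sides of (1) have dimension $e^{o(n)}$.

**1.2. Example.** For $U_{3k}/U_k^3$, with $n=3k$, we get $\dim\mathcal A_d=(27/4)^{n+o(n)}$, while the cohomology has dimension $3^{n+o(n)}$. For the symmetric space $U_{2k}/U_k^2$ the two sides of (1) have dimensions $4^{n+o(n)}$ and $2^{n+o(n)}$.

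For bounded ranks we can be much more precise. Split $[n]$ into *blocks* of sizes $d_i$. Let $W=\prod S_{d_i}$, and let $\Delta$ be the product of the Vandermonde determinants of the blocks. Define $\mathcal B_d$ as the quotient of $\mathbb C[x]^W$ by the relations
$$\Delta^{-1}\sum_{\sigma\in W}\operatorname{sgn}(\sigma)\,\sigma(x^ag_I),\tag2$$
where $0\le a_v<d_i$ for $v$ in the $i$th block.

**1.3. Theorem.** *Treating the $x_v$ as Chern roots defines a surjection $\mathcal B_d\to\mathcal A_d$. If $b$ is fixed and $n\to\infty$, then, uniformly in $d$ with $d_1\le b$,*
$$\dim\mathcal A_d\sim\dim\mathcal B_d\sim\frac{\sqrt e}{n^2}\prod_i\binom n{d_i}.$$

**1.4. Remark.** These results do not give an exact presentation for every $d$. The relations (2) need not suffice: for $d=(2,2)$ the dimensions of $\mathcal B_d$ and $\mathcal A_d$ are $7$ and $6$.

Several ingredients come from earlier work. The duality 2.1 and the straightening 2.9 adapt arguments of [PSS]. Lemma 2.3 is a nonabelian form of the lowest-term construction of [HR]. Isotypic components of zonotopal algebras under Young subgroups were studied in [RRT]. Lemma 2.6 borrows the idea of pole placement from linear control theory.

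## §2. Proofs

### On curvature forms

Call a matrix *odd* (*even*) if its entries are odd (even) elements of a supercommutative algebra. A *generic* odd matrix has new independent anticommuting entries. Let $\psi$ be an $n\times n$ matrix whose diagonal blocks vanish and whose other blocks are generic odd. By the Maurer–Cartan equation (see [GS]), the curvature of $E_i/E_{i-1}$ at the base point is, up to a common constant,
$$\Omega_i=(\psi^2)_{ii}=\sum_{j\ne i}\psi_{ij}\psi_{ji}.\tag3$$
Each $\Omega_i$ has the same form as on $Gr(d_i,n)$, which proves (1).

Put $L=\prod GL_{d_i}$. We identify $L$-invariant polynomials in $X=(X_1,\dots,X_r)$ with their restrictions to diagonal matrices, that is, with $\mathbb C[x]^W$. Then $\mathcal A_d=\{f(\Omega)\}$. For invariant $f,p$, Harish-Chandra's formula [HC] reads
$$\big(f(\partial_X)p\big)(x)=\Delta^{-1}f(\partial_x)(\Delta p).\tag4$$
Let $N=\bigoplus_{i<j}\operatorname{Hom}(\mathbb C^{d_j},\mathbb C^{d_i})$. Let $\mathcal P$ be the space of $L$-invariants in the span of all minors of $\operatorname{ad}X|_N$.

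**2.1. Lemma.** *$f(\Omega)=0$ if and only if $(f(\partial_X)p)(0)=0$ for all $p\in\mathcal P$. Hence $\dim\mathcal A_d=\dim\mathcal P$.*

*Proof.* We obtain $f(\Omega)$ by applying $f(\partial_X)$ at $X=0$ to
$$\exp\sum_i\operatorname{tr}X_i\Omega_i=\exp\sum_{i<j}\operatorname{tr}\big((X_i\psi_{ij}-\psi_{ij}X_j)\psi_{ji}\big).$$
The coefficients of this element are, up to sign, the minors of $\operatorname{ad}X|_N$. Since $f$ is invariant, only the invariant part of their span matters. ∎

For a connected graph $G$ on $[n]$, let $Q(G)$ be the span of the square-free products of the forms $x_u-x_v$, $uv\in G$. We use two known facts.

* $Q(G)$ consists of the polynomials whose degree along each vector $1_I$, $I\subset[n]$, is at most the number of edges leaving $I$ [PSS]. In particular, $Q(K_n)$ is the space annihilated by $I_n$, acting by differentiation.
* As an $S_n$-module, $\mathbb C[x]/I_n$ is the permutation module on the lattice points of the permutohedron [HR], [RRT].

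Let $G$ be the complete multipartite graph whose parts are the blocks, and put $Q=Q(G)$.

**2.2. Lemma.** *We have $\mathcal P\subset Q^W$, and $\mathcal B_d$ maps onto $\mathcal A_d$. Moreover,*
$$\dim\mathcal B_d=\dim Q^W=\frac1{|W|}\sum_{\sigma\in W}\operatorname{sgn}(\sigma)\operatorname{Fix}(\sigma),\tag5$$
*where $\operatorname{Fix}(\sigma)$ counts the lattice points of the permutohedron fixed by $\sigma$.*

*Proof.* On diagonal matrices every minor lies in $Q$, so $\mathcal P\subset Q^W$. Multiplication by $\Delta$ identifies $\mathcal B_d$ with the sign component of $\mathbb C[x]/I_n$. Degrees along $1_I$ add under multiplication, so the sign component of $Q(K_n)$ is $\Delta Q^W$. This gives (5).

Let $\Delta f\in I_n$ and $p\in\mathcal P$, with $f,p$ homogeneous of equal degree, and put $c=f(\partial_X)p$. By (4), $c\,\Delta(\partial)\Delta=(\Delta f)(\partial)(\Delta p)=0$. So $c=0$, and $f(\Omega)=0$ by 2.1. ∎

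**2.3. Lemma.** *$\dim\mathcal A_d$ is at most the number of distinct irreducible $L$-modules in $\bigwedge N$.*

*Proof.* A homogeneous $p\in\mathcal P$ equals $\operatorname{tr}(\phi\circ\bigwedge^k\operatorname{ad}X)$ for some $L$-endomorphism $\phi$ of $\bigwedge^kN$. It is the lowest term of $\operatorname{tr}(\phi\circ\bigwedge^k(e^{\operatorname{ad}X}-1))$. The latter is an invariant matrix coefficient of $\bigwedge N$, hence a combination of the characters of its constituents. Functions with independent lowest terms are independent. ∎

### On framed algebras

Let $\mathcal A_d^{(m)}$ be the algebra of invariant polynomials in the matrices $\Omega_i+a_i\bar a_i$, where $a_i,\bar a_i$ are generic odd of sizes $d_i\times m$ and $m\times d_i$. By (3), we get such an algebra from a larger flag manifold by ignoring the Chern forms of some blocks of total size $m$.

For $g\in\mathbb C[x]$ put $\ell(g)=\sum_\pi\operatorname{sgn}(\pi)[x^\pi]g$, where $\pi$ runs over the permutations of $\rho=(0,1,\dots,n-1)$. Let $\mathcal D_m$ be the space of differential operators with polynomial coefficients having order at most $m$ in *each* variable $x_v$.

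**2.4. Lemma.** *If $f$ vanishes in $\mathcal A_d^{(m)}$, then $\ell(D(\Delta f))=0$ for all $D\in\mathcal D_m$.*

*Proof.* Let $J_m$ be the $\mathbb C[x]^W$-module of all such $\Delta f$. A relation in $\mathcal A_d$ holds in cohomology, so it lies in the ideal generated by the $S_n$-invariants of positive degree. Since $\ell$ kills this ideal, $\ell(J_0)=0$.

Both $\ell$ and $\Delta f$ are antisymmetric under $W$, so we may average $D$ over $W$. It therefore suffices to prove two claims.

*Claim 1: $\mathcal D_1^WJ_m\subset J_{m-1}$.* Take the top coefficient with respect to the last columns of all $a_i$ and the last rows of all $\bar a_i$. This shows that $\prod_i\det(\partial_{X_i})f$ vanishes in $\mathcal A^{(m-1)}_d$. By (4), $\partial_1\cdots\partial_n$ maps $J_m$ to $J_{m-1}$.

The operators with this property form a $\mathbb C[x]^W$-bimodule. Commuting repeatedly with power sums of the blocks, we obtain every $W$-invariant operator $\sum_Kc_K\prod_{v\notin K}\partial_v$ in which $c_K$ depends only on the variables in $K$. The invariants of the stabilizer of $K$ are generated over $\mathbb C[x]^W$ by those depending only on these variables. So the bimodule contains $\mathcal D_1^W$.

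*Claim 2: products of $m$ elements of $\mathcal D_1^W$ span $\mathcal D_m^W$.* It is enough to treat one block, of size $k$, and to pass to principal symbols. The space $\mathcal S_m$ of symbols is spanned by the products $\prod_vF(x_v,y_v)$ with $\deg_yF\le m$. By Zariski density we may require that $F(0,y)$ have $m$ simple roots. By Hensel's lemma, $F$ is then congruent modulo $x^k$ to a product of $m$ factors linear in $y$.

Each $x_v^k$ lies in the ideal generated by $\mathbb C[x]^{S_k}_+$. Averaging over $S_k$ gives $\mathcal S_m=\mathcal S_1^m+\mathbb C[x]^{S_k}_+\mathcal S_m$, and the graded Nakayama lemma applies. ∎

Fix $0<\theta<1$ and an integer $E\ge1$. Call an exponent vector *dense* if its sorted entries $a_{(0)}\le a_{(1)}\le\dots$ satisfy
$$a_{(t)}\le t+E,\qquad a_{(t')}-a_{(t)}\le(1-\theta)(t'-t)+E\quad(t<t').$$

**2.5. Proposition.** *Let $m\ge7E/\theta$, and let $f\neq0$ vanish in $\mathcal A^{(m)}_d$. Then no exponent of maximal Euclidean norm in $\Delta f$ is dense.*

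*Proof.* Suppose that such an exponent $a$ is dense. Let $\pi$ be a permutation of $\rho$ ordered like $a$, and put $c=a-\pi$ and $h=\lfloor2E/\theta\rfloor+1$. Since $c_v\le E$, we can define
$$D=\prod_v\Big(\partial_v^E\,x_v^{E-c_v}\prod_{0<|i|\le h}(x_v\partial_v-a_v-i)\Big)\in\mathcal D_m.$$
It sends $x^{a'}$ to a multiple of $x^{a'-c}$, and $\ell(Dx^a)\ne0$.

Suppose that $\ell(Dx^{a'})\ne0$ and $\eta=a'-a\ne0$. Then $\pi+\eta$ is a permutation of $\rho$, and every nonzero entry of $\eta$ exceeds $h$ in absolute value. The equality $|\pi+\eta|=|\pi|$ gives
$$\langle\eta,\pi\rangle=-\tfrac12|\eta|^2,\qquad |a'|^2-|a|^2=2\langle\eta,c\rangle.$$
Put $\kappa_v=\max\{c_u+\theta\pi_u:\pi_u\ge\pi_v\}$. By density, $c=-\theta\pi+\kappa+\epsilon$ with $|\epsilon_v|\le E$. As $\kappa$ is ordered oppositely to $\pi$, the rearrangement inequality gives $\langle\eta,\kappa\rangle\ge0$. Also $\sum|\eta_v|\le|\eta|^2/h$. Hence
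$$\langle\eta,c\rangle\ge(\theta/2-E/h)|\eta|^2>0.$$
So $|a'|>|a|$, and $x^{a'}$ does not occur in $\Delta f$. Therefore $\ell(D(\Delta f))\ne0$, contradicting 2.4. ∎

### On perturbations of small rank

When all blocks are large, none can be ignored at a small cost. The next two lemmas show that three large blocks can imitate a framing.

**2.6. Lemma.** *Let $k,K,R,R_1,\dots,R_m$ be positive integers with $k/K\le R_s\le R$, and put $\mu=Km$. There is an invariant polynomial $\Gamma$ on $k\times k$ matrices with the following properties.*

*(i) The Newton polytope of $\Gamma(x)$ is the convex hull of the permutations of $\gamma$, where $\gamma_t=2\sum_s\lfloor t/R_s\rfloor$, $0\le t<k$.*

*(ii) Let $X$ be an even matrix and $F$ an invariant polynomial with even coefficients. Let $u,\alpha,\beta,\bar u,a,\bar a$ be generic odd, of sizes $k\times\mu$, $\mu\times R$, $R\times\mu$, $\mu\times k$, $k\times m$, $m\times k$. Then*
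$$F(X+u\alpha\beta\bar u)=0\quad\Longrightarrow\quad(\Gamma F)(X+a\bar a)=0.$$

*Proof.* Under $GL_k\times GL_k$, the polynomials in a matrix $H$ split into distinct irreducible components indexed by partitions $\lambda$. By the Cauchy and skew Cauchy decompositions [Ho], component $\lambda$ survives on a product of generic even matrices with inner size $R$ exactly when $\lambda$ has at most $R$ rows. It survives on a product of generic odd matrices with inner size $\mu$ exactly when $\lambda$ has at most $\mu$ columns. Call $\lambda$ *small* if both conditions hold.

For small $\lambda$, the Schur functor $S_\lambda(u\alpha)S_\lambda(\beta\bar u)$ is nonzero, since each factor has linearly independent entries and the factors involve different variables. So the hypothesis of (ii) says that the small components of $H\mapsto F(X+H)$ vanish. Equivalently, $(DF)(X)=0$ for a certain finite set of operators $D$ with constant coefficients.

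Let $Y$ and $v$ be generic even of sizes $k\times k$ and $k\times R$, and let $v_s$ consist of the first $R_s$ columns of $v$. Let $\mathcal K_s$ consist of the first $k$ columns of $(v_s,Yv_s,\dots,Y^{K-1}v_s)$. For the moment let the columns of $a$ be $a_s=\mathcal K_sy_s$, with generic odd vectors $y_s$. Then $a_s=\sum_{j<K}Y^j\xi_{sj}$, where the odd vectors $\xi_{sj}$ form a $k\times\mu$ matrix $\xi=v\xi'$.

*We claim that $Y$ is conjugate to $Y-a\bar a+\xi\zeta$ for some odd matrix $\zeta$ with polynomial entries.* Let $\mathcal N_i$ be the span of the matrices $Y^j\xi\zeta$, where $\zeta$ is odd and has degree at least $i$ in the odd variables. Then $a\bar a\in\mathcal N_1$ and $\mathcal N_i\mathcal N_j\subset\mathcal N_{i+j}$.

Suppose that $Y$ is conjugate to $Y-a\bar a+\xi\zeta+Z$ with $Z\in\mathcal N_i$, as holds for $i=1$. Moving powers of $Y$ to the right, we can write $Z=\xi\zeta'+[Y,Z']$ with $Z'\in\mathcal N_i$. Conjugation by $1+Z'$ gives $Y-a\bar a+\xi(\zeta+\zeta')$ modulo $\mathcal N_{i+1}$. Since $\mathcal N_i=0$ for large $i$, the claim follows.

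Only small components survive on $H=v\xi'\zeta$. Taylor's formula therefore gives
$$F(Y)=\sum_Dc_D\,(DF)(Y-a\bar a),$$
with $c_D$ polynomial in $Y,v,y,\bar a$. Now let $a$ be generic and substitute $y_s=\mathcal K_s^{-1}a_s$. Products of entries of the odd vector $y_s$ involve only minors of $\mathcal K_s^{-1}$. So multiplication by $\Theta(Y,v)=\prod_s\det\mathcal K_s$ clears all denominators. Putting $Y=X+a\bar a$, we obtain $\Theta(Y,v)F(Y)=0$.

Define $\Gamma(Y)=\Theta(Y^T,\partial_v)\,\Theta(Y,v)$. It is invariant because $\Theta(gYg^{-1},gv)=(\det g)^m\Theta(Y,v)$. It lies in the ideal generated by the coefficients of $\Theta$ with respect to $v$, which proves (ii).

For $Y=\operatorname{diag}(x)$, the Newton polytope of $\Theta$ in $x$ is the permutohedron of $\gamma/2$. Also $\Gamma(x)$ is a positive combination of the squares of the coefficients of $\Theta$, which are real polynomials in $x$. This proves (i). ∎

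**2.7. Lemma.** *Let $I$ be a set of at least three blocks, and suppose that $k_i+R_i+2\mu|I|\le d_i$ for $i\in I$. Let $\Omega_i^0$ be the matrices (3) for the ranks $(k_i)_{i\in I}$. Let $H_i=u_i\alpha_i\beta_i\bar u_i$ be independent products as in 2.6, with parameters $k_i,\mu,R_i$. Then the algebra of invariant polynomials in the $\Omega_i^0+H_i$ has dimension at most $(\mu n)^{\mu|I|}\dim\mathcal A_d$.*

*Proof.* Choose disjoint coordinate subspaces as follows. In block $i$ take $V_i$ and $C_i$, of dimensions $k_i$ and $R_i$. In two other, distinct blocks of $I$ take $S_i$ and $S_i'$, both of dimension $\mu$. Specialize $\psi$ to the operator whose nonzero components are the generic ones between different $V_i$, together with
$$C_i\xrightarrow{\ \alpha_i\ }S_i\xrightarrow{\ u_i\ }V_i\xrightarrow{\ \bar u_i\Omega_i^0\ }S_i'\xrightarrow{\ \beta_i\ }C_i,\qquad C_i\xrightarrow{\ \bar u_iu_i\alpha_i\ }S_i'.$$

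The matrices $\Omega_j$ record the two-step paths which begin and end in the same block. No such path ends in $S_i$. Those starting in $S_i'$ return to $S_i'$ and give the matrix $M_i=\bar u_iu_i\alpha_i\beta_i$. So each $\Omega_j$ is block triangular, and its part on $V_j\oplus C_j$ is
$$\begin{pmatrix}1\\ \beta_j\bar u_j\end{pmatrix}\begin{pmatrix}\Omega_j^0&u_j\alpha_j\end{pmatrix}.$$
Consequently
$$\operatorname{tr}\Omega_j^s=\operatorname{tr}(\Omega_j^0+H_j)^s+\sum_{i:\ S_i'\subset\text{ block }j}\operatorname{tr}M_i^s.$$
Our algebra thus lies in the algebra generated by a quotient of $\mathcal A_d$ and the $\mu|I|$ elements $\operatorname{tr}M_i^s$, $s\le\mu$. The $(\mu n)$th power of each of these elements is zero. ∎

### Proof of Theorem 1.1

**(a)** The upper bound is (1). For the lower bound take $\delta$ small, and put $\theta=\delta^2$ and $K=\lceil2/\theta\rceil$. Take an integer $w$ large in terms of $\theta$, and put $E=2(w+2K)$ and $m=\lceil7E/\theta\rceil$. Finally take $M$ large. A factor is *negligible* if its logarithm is at most $\varepsilon(\delta)n$ in absolute value, where $\varepsilon(\delta)\to0$ as $\delta\to0$.

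Put $q=\lfloor(1-3\theta)n/w\rfloor$ and cut $[0,qw)$ into $q$ *windows* of length $w$. For large $w$ we have $w+2K\le(1-\theta)((1+2\theta)w-2/\theta)$. This implies:

(†) *An exponent vector is dense if its entries lie in consecutive intervals, starting at $0$, each of length at most $w+2K$ and each containing at least $(1+2\theta)w-2/\theta$ entries.*

A *tuple* is a choice, for each block under consideration, of a set of distinct exponents for its variables. It defines a product $f$ of Schur polynomials, for which $\Delta f$ is the corresponding alternant. In each of three cases we exhibit enough tuples with linearly independent images.

*Case 1: $d_1\ge(1-\delta)n$.* Use the first block as a framing, and take all tuples with exponents below $d_1$ for the other blocks. Since $\ell(x^\rho\partial^ag)=(\partial^ag)(0)$, Lemma 2.4 shows that they are independent. Their number is at least $(1-2\delta)^n\prod_{i\ge2}\binom n{d_i}$, and $\binom n{d_1}$ is negligible.

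*Case 2: $d_1<(1-\delta)n$, and the blocks of size at most $\theta n$ have total size at least $m$.* As a framing use either one block of size in $[m,\theta n]$, or several blocks of total size in $[m,2m)$. The product of their binomial coefficients is negligible. The other blocks have total size $s\ge(1-\theta)n$, and for them
$$\prod\binom{qw}{d_i}\ge(1-4\delta)^n\prod\binom n{d_i}.$$

Classify the tuples in $[0,qw)$ by the total numbers of exponents in the $q$ windows. The class sizes are the weight multiplicities of the $GL_q$-module $\bigotimes_i\bigwedge^{d_i}(\mathbb C^q\otimes\mathbb C^w)$. Hence a class with all totals equal to $\lfloor s/q\rfloor$ or $\lceil s/q\rceil$ is a largest one. The number of classes is at most $\binom{s+q}q$, which is negligible. By (†), the tuples in this largest class are dense. By 2.5 they are independent.

*Case 3: $d_1<(1-\delta)n$, and the blocks of size at most $\theta n$ have total size less than $m$.* Let $I$ be the set of the other blocks. Then $3\le|I|\le1/\theta$, because $M>m$. For $i\in I$ put
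$$t_i=\lfloor(1-\theta)d_i/q\rfloor<w,\qquad k_i=qt_i.$$
Consider the tuples for the ranks $(k_i)$ having exactly $t_i$ exponents of block $i$ in each window. Their number is $\prod_I\binom w{t_i}^q$. Since $t_i/w=(1+O(\theta))d_i/n$, Stirling's formula shows that this differs from $\prod_i\binom n{d_i}$ by a negligible factor. Also $\sum t_i\ge(1+2\theta)w-2/\theta$.

Put $q_s=\lceil\theta q/2\rceil+s$ for $1\le s\le m$. Apply 2.6 to block $i$ with the numbers $t_iq_1,\dots,t_iq_m$ and with $R=R_i=t_iq_m$, obtaining $\Gamma_i$. The inequalities of 2.7 hold for large $n$. So it suffices to show that no nonzero combination $f$ of our tuples vanishes at $(\Omega^0_i+H_i)$.

Suppose that one does. Applying 2.6 to one block at a time, we see that $f\prod\Gamma_i$ vanishes in $\mathcal A^{(m)}_k$. An exponent of maximal norm in $\Delta f\prod\Gamma_i$ is a vertex of its Newton polytope. It is therefore the sum of the vertices for $\Delta f$ and for $\prod\Gamma_i$ which maximize one generic linear function. Both polytopes are $W$-invariant, so these two vertices are ordered alike within each block.

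Thus the exponent arises from one of our tuples by shifting the $p$th window, $0\le p<q$, by $2\sum_s\lfloor p/q_s\rfloor$. This shift is the same for all blocks. Each $p$ with $0<p<q$ is divisible by at most $K$ of the $q_s$, so consecutive shifts differ by at most $2K$. By (†) the exponent is dense, contradicting 2.5.

**(b)** We use 2.3. Twist each highest weight of $\bigwedge N$ by $\det^{d_1+\dots+d_{i-1}}$ on the $i$th block, and add $(d_i-1,\dots,0)$. This encodes it by $d_i$-subsets $A_i\subset[0,n)$.

By the skew Cauchy formula, the constituents of $\bigwedge\operatorname{Hom}(\mathbb C^{d_2},\mathbb C^{d_1})$ correspond to pairs of complementary subsets of $[0,d_1+d_2)$. By the Pieri rule, the other summands of $N$ move each element up by at most $n-d_1-d_2$. Hence $A_1\cup A_2$ meets every interval of $M+1$ integers in $[0,n)$.

Choose $A_1,A_2$ by including each element independently with probability $d_i/n\in[c,1-c]$. Each set has the right size with probability at least $1/(n+1)$. So the admissible pairs form a proportion at most
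$$(n+1)^2\,(1-c^{2M+2})^{\lfloor n/(M+1)\rfloor}$$
of all pairs of the right sizes. ∎

### On forests

From now on $d_1\le b$. Orient each edge $f=uv$ of $G$ from the earlier block to the later one, and put $\alpha_f=x_u-x_v$. The edges between two given blocks form a *packet*. For a set $U$ of edges write $[U]=\prod_{f\notin U}\alpha_f$. These products span $Q$.

For each packet choose a number and at most one *marked* edge. Sum $[U]$ over all $U$ which contain the marked edges and have the chosen number of edges in each packet. Let $Q^0\subset Q$ be the span of all such sums.

**2.8. Lemma.** $(Q^0)^W\subset\mathcal P$.

*Proof.* Each sum is a product over the packets. Let $A$ be the restriction of $\operatorname{ad}X$ to the summand of $N$ belonging to a packet. An unmarked packet contributes a coefficient of $\det(z+A)$. A marked one contributes a diagonal entry of a coefficient of the adjugate of $z+A$. That coefficient is an equivariant tensor in $\operatorname{End}\mathbb C^{d_i}\otimes\operatorname{End}\mathbb C^{d_j}$. Its entries are combinations of minors, and it is diagonal when $X$ is diagonal.

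Contract the factors belonging to each block by products of traces. This gives elements of $\mathcal P$. On diagonal matrices they are the sums over all choices of marks with prescribed coincidences among their endpoints. By Möbius inversion these span all sums over $W$-orbits of marks. ∎

Order the packets as $\mathcal E_1,\mathcal E_2,\dots$. The *chain* of $U$ is the sequence $\mathcal X=(\mathcal X_j)$, where $\mathcal X_j$ is the partition of $[n]$ into the components of $U_{\le j}=U\cap(\mathcal E_1\cup\dots\cup\mathcal E_j)$. A *loop* of $U$ is an edge of some $\mathcal E_j$ with both ends in one class of $\mathcal X_{j-1}$. Order the sequences
$$\big(|U\cap\mathcal E_1|,|U\cap\mathcal E_2|,\dots;\ |\mathcal X_1|,|\mathcal X_2|,\dots\big)$$
lexicographically. This defines a $W$-stable increasing filtration of $Q$. Let $Q_{\mathcal X}\subset\operatorname{gr}Q$ be spanned by the classes of the $[U]$ with chain $\mathcal X$.

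**2.9. Lemma.** *If $U$ omits one of its loops, its class in $\operatorname{gr}Q$ is zero. Also $\dim Q_{\mathcal X}$ is at most the number of forests of $G$ with chain $\mathcal X$.*

*Proof.* Order all edges compatibly with the packets. Suppose that the ends of $f\notin U$ are joined by a path of smaller edges $g\in U$. Then $\alpha_f=\sum\pm\alpha_g$, so
$$[U]=\sum_g\pm[U\cup f\setminus g].\tag6$$
Terms with $g$ in an earlier packet are lower in the filtration, which proves the first assertion. The other terms have the same chain as $U$. Repeating (6), we reach sets to which it no longer applies. Such a set is determined by its minimal spanning forest, which has the same chain. ∎

Let $T$ be a forest of $G$. Call a packet *double* if it contains two edges of $T$, and call the vertices of its two blocks *special*. Let $T^0$ be $T$ without the edges of the double packets. The *pieces* of a double packet are the components, isolated vertices included, of the graph formed by its two edges on its two blocks.

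We call $T$ *good* if no packet contains more than two of its edges, and there is an index $j_0$, at least that of every double packet, with the following properties. Here $Z$ is the union of the components of $T_{\le j_0}$ containing special vertices.

* **(G1)** Different double packets share no block. Different special vertices lie in different components of $T^0_{\le j_0}$. The non-special vertices of $Z$ lie in different blocks.
* **(G2)** Each piece of each double packet contains a vertex $u$ with the following property. For each of the two blocks $B$ of that packet, there is a non-special vertex $z$ such that the packet $\mathcal E_j$ joining $B$ to the block of $z$ contains no edge of $T$, comes after the double packet, and has $j\le j_0$; moreover $z$ is joined to $u$ in $T^0_{\le j-1}$.

**2.10. Lemma.** *If $\mathcal X$ is the chain of a good forest $T$, then $Q_{\mathcal X}\subset\operatorname{gr}Q^0$.*

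*Proof.* Let $U$ have chain $\mathcal X$ and contain its loops. By (G1), in a double packet $U$ has exactly the two edges $f,f'$ of $T$. Mark $f$.

In a packet containing one edge of $T$, the set $U$ consists of the loops and of $t\ge1$ edges from the set $\kappa$ of edges joining the two classes being merged. Give the edges $g\in\kappa$ signs $\epsilon_g$ according to their direction between these classes. By (6), the classes in $\operatorname{gr}Q$ for the different $t$-subsets of $\kappa$ are proportional to the products of their signs.

Mark an edge $g\in\kappa$ such that the elementary symmetric function $e_{t-1}$ of the remaining signs is nonzero. If all signs agree, any edge will do, and we take the edge of $T$. By (G1) this is always the case inside $Z$ up to step $j_0$, since all edges of $\kappa$ then share a non-special end. If there are $p,p'\ge1$ signs of the two kinds, a suitable $g$ exists because the real-rooted polynomial $(1+z)^{p-1}(1-z)^{p'-1}$ cannot have zero coefficients at both $z^{t-1}$ and $z^{t-2}$.

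Consider the element of $Q^0$ with these marks and with the packet sizes of $U$. We show that every term $[U']$ which is not lower than $[U]$ in the filtration has chain $\mathcal X$. By the choice of marks, the element then has a nonzero multiple of the class of $[U]$ as its leading term, as required.

Such a $U'$ contains its loops. We claim, by induction on $j\le j_0$, that its chain is that of a forest $T'_{\le j}$ obtained from $T_{\le j}$ by replacing each $f'$ by some $f''\ne f$ in the same packet. By (G1), any such replacement gives a forest, a double packet has no loops, and a marked edge is not a loop. So at each step $U'$ performs at least as many mergers as $T$. It cannot perform more, since it is not lower in the filtration. This proves the claim.

In a packet supplied by (G2), both $U$ and $U'$ consist of their loops, so they have equally many. Their loops outside $Z$ agree. Their loops inside $Z$ count the vertices of $B$ in the class of $u$. Hence the component of $u$ has the same size in the graphs $\{f,f'\}$ and $\{f,f''\}$.

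For the one-vertex pieces, this shows that both ends of $f''$ are among the ends of $f,f'$. If $f,f'$ meet, it follows that $f''=f'$. If they are disjoint, the piece $f$ must keep size two, and again $f''=f'$. So the chains agree up to $j_0$. After $j_0$ there are no double packets, and the marks force every merger. ∎

**2.11. Lemma.** *For a suitable order of the packets, the number of forests of $G$ which are not good is $o(n^{n-2})$. For every order, $\sum_T|W_T|^2=O(n^{n-2})$, where $W_T$ is the stabilizer of the chain of $T$.*

*Proof.* Give each forest on $[n]$ the mass $n^{2-n}$. Let $F$ be a forest with $|F|$ edges, and let $s(F)\le2^{|F|}$ be the product of its component sizes. By Cayley's formula, $F$ lies in $n^{n-2-|F|}s(F)$ trees. So a forest with $c$ components lies in at least $n^{c-2}(n-c+1)$ trees, while a tree contains $\binom{n-1}{c-1}$ such forests. Double counting gives
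$$\text{mass}\{T\supset F:\ T\text{ has }c\text{ components}\}\le\frac{s(F)\,n^{-|F|}}{(c-1)!}.\tag7$$

If $\sigma\in W_T$ moves a non-isolated vertex $u$, then $u$ and $\sigma u$ cease to be singletons at the same step. That packet therefore has at least two edges of $T$. So $|W_T|^2\le C^{D+c}$, where $C=(b!)^4$ and $D$ counts the packets with at least two edges of $T$. Bound $C^D$ by the sum of $C^t$ over all $t$ and all $t$-sets of these packets. Then (7) gives
$$n^{2-n}\sum_T|W_T|^2\le\sum_t\frac{(4Cb^4)^t}{t!}\sum_c\frac{C^c}{(c-1)!}<\infty.$$

For the first assertion, fix a radius $l$. By (7), both $D$ and the total size of the $l$-balls in $T^0$ about the special vertices have bounded integrals with respect to the mass. Outside mass $O(1/n)$ the following hold:

* no packet has more than two edges of $T$, and double packets share no block;
* the balls are disjoint, and their non-special vertices lie in different blocks;
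* no edge of $T$ joins a special vertex to the block of a vertex lying in one of the balls at distance at least $2$ from its center.

Indeed, each failure is witnessed by a subforest with a bounded number $\nu$ of edges, which can be chosen in $O(n^{\nu-1})$ ways.

Requiring a given bounded subtree to be a whole component of $T$ also gains a factor $O(1/n)$, by (7) applied to the remaining vertices. Hence, outside mass $o(1)$, each piece contains the start of a path $u,z_1,\dots,z_l$ in $T^0$.

Now order the packets by independent uniform times in $[0,1]$. Fix such a path and one of the two blocks $B$. List the time of the double packet and then the times of the edges of the path. After the $i$th edge, for $i\ge2$, insert the time of the packet joining $B$ to the block of $z_i$. This inserted time is a record with probability $1/(2i)$, and these events are independent. So some inserted time is a record with probability tending to $1$ as $l\to\infty$. A record supplies the vertex $z$ of (G2), apart from the condition $j\le j_0$.

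Fix a large bound on $D$, and then a large $l$. Choose $\tau>0$ so small that all these times are below $1-\tau$ with probability close to $1$. Let $j_0$ be the index of the last packet before time $1-\tau$. By (7), the expected mass of forests having a path of length $l'$ in $T^0_{\le j_0}$, starting at a special vertex and using distinct packets, is $O(l'(1-\tau)^{l'})$. For large $l'$, the three properties above with radius $l'$ then give (G1).

So the expected mass of the forests which are not good tends to zero, and some order does at least as well. ∎

### Proof of Theorem 1.3

We first evaluate (5). Let $\sigma$ have $k$ cycles, of lengths $l_1,\dots,l_k$. By [ASV, Theorem 1.1],
$$\operatorname{Fix}(\sigma)=\sum\ \prod_B\gcd(l_j:j\in B)\Big(\sum_{j\in B}l_j\Big)^{|B|-2}.$$
The sum runs over the set partitions of $[k]$ in which every part $B$ either has an odd $l_j$, or attains the minimal $2$-adic valuation of its $l_j$ an even number of times.

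Compare each term with $\prod_B|B|^{|B|-2}$, the number of forests on $[k]$ with components $B$. The ratio is at most $e^{2(n-k)}$. By (7), $\operatorname{Fix}(\sigma)\le e^{2(n-k)+1}n^{k-2}$.

There are $(\sqrt e+o(1))k^{k-2}$ forests on $[k]$ [Re], and almost all of them have a component with $k-o(k)$ vertices [ŁP]. If $n-k$ is bounded, this component almost always contains all the nontrivial cycles. The partition is then admissible, and the ratio tends to $e^{n-k}$. So in this case $\operatorname{Fix}(\sigma)\sim\sqrt e\,n^{k-2}$.

For every $C>0$ we have
$$\sum_{\sigma\in W}(C/n)^{n-k(\sigma)}=\prod_i\prod_{j<d_i}(1+Cj/n)\le e^{Cb}.$$
Hence the terms with large $n-k$ contribute a uniformly small multiple of $n^{n-2}$. Finally $\sum_\sigma\operatorname{sgn}(\sigma)n^{k(\sigma)}=|W|\prod\binom n{d_i}$, which has order $n^n$. Therefore
$$\dim\mathcal B_d\sim\frac{\sqrt e}{n^2}\prod_i\binom n{d_i},$$
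and this quantity has order $n^{n-2}/|W|$.

By 2.1, 2.2 and 2.8,
$$0\le\dim\mathcal B_d-\dim\mathcal A_d\le\dim(Q/Q^0)^W.$$
Order the packets as in 2.11. By 2.10, $\operatorname{gr}(Q/Q^0)$ is a quotient of the direct sum of the $Q_{\mathcal X}$ over the chains which belong to no good forest. The group $W$ permutes these spaces, and each orbit contributes at most $\dim Q_{\mathcal X}$ invariants. By 2.9, the Cauchy–Schwarz inequality and 2.11,
$$\dim(Q/Q^0)^W\le\frac1{|W|}\sum_{T\text{ not good}}|W_T|=o\Big(\frac{n^{n-2}}{|W|}\Big).$$
This proves the theorem. ∎

## §3. Some related problems

**Problem 1.** Is the bound of 2.3 always attained? It is for complete flags and for Grassmannians.

**Problem 2.** Is the ratio $\prod\binom n{d_i}/\dim\mathcal A_d$ bounded by a polynomial in $n$ when $d_3\ge cn$?

**Problem 3.** Find the analogues of 1.1 and 1.3 for orthogonal and symplectic flag manifolds.
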